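\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Coarsening from coarse initial data]{Coarsening on $\Z^2$ from coarse initial data: the critical density and an avoidance principle for interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study zero-temperature Ising Glauber dynamics on $\Z^2$ with fair tie-breaking. It is conjectured that, from independent initial spins, any excess of $+1$ leads to fixation at $+1$. We prove this up to a stretched exponential error when the independent spins are assigned to bricks of side $L$: the critical density lies between $1/2$ and $1/2+e^{-L^c}$. At density $1/2$ we show that domains have size of order $\sqrt t$ for all times $t$ between $L^2$ and $e^{L^c}$. Both results follow from the fact that, in a region of size $e^{L^c}$, distinct percolation clusters of the initial state with high probability never meet. The main ingredients are a quantitative avoidance principle for arbitrary lattice interfaces and a multiscale argument showing that the necks between percolation clusters widen faster than noise can close them.
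\end{abstract}

\maketitle

\section{Introduction}

Give each vertex $x\in\Z^2$ a spin $\sigma^t_x\in\{-1,+1\}$ and an independent Poisson clock of rate one. When its clock rings, a vertex adopts the spin held by at least three of its four neighbors. If there is no such spin, it takes the result of a fair coin toss. This is the coarsening model, or zero-temperature Glauber dynamics for the Ising model. We run all initial states with the same clocks and coins. For $A\subset\Z^2$, we write $M_t(A)$ for the set of minus spins at time $t$ when the initial set of minus spins is $A$.

Our initial states are constant on large squares. For even $L$, the \emph{bricks} are the sets
\[
\{0,\dots,L-1\}^2+(iL+jL/2,\;jL),\qquad i,j\in\Z .
\]
Independently, each brick is filled with $+1$ with probability $p$ and with $-1$ otherwise. We write $\PP_{p,L}$ for the joint law of this state and the dynamics. The rows of bricks are staggered, so the initial state is a magnified sample of site percolation on the triangular lattice. A \emph{minus cluster} is a connected component of $\{x:\sigma_x^0=-1\}$.

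\subsection{Main results}

The best known question about the model concerns independent spins of density $p$ on single sites.

\begin{question}\label{q:main}
Does every spin fixate at $+1$ as soon as $p>1/2$?
\end{question}

A positive answer is a folklore conjecture \cite{FSS,Morris,ABB}. In the plane, fixation has been proved only for $p$ very close to $1$. For brick initial states put
\[
p_c(L)=\inf\Big\{p:\ \PP_{p,L}\big(\lim_{t\to\infty}\sigma^t_x=+1\text{ for all }x\big)=1\Big\}.
\]
Symmetry and monotonicity give $p_c(L)\ge 1/2$. Our main result says that this bound is sharp up to a stretched exponential error.

\begin{theorem}\label{thm:main}
There is $c>0$ such that for all large even $L$,
\[
\tfrac12\le p_c(L)\le \tfrac12+e^{-L^c}.
\]
Moreover, if $p\ge\frac12+e^{-L^c}$ and $x\in\Z^2$, then
\[
\PP_{p,L}(\sigma^s_x=-1\text{ for some }s\ge t)\le \exp\big(-\sqrt t/\log^6t\big)\quad\text{for all large }t.
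\]
\end{theorem}

At $p=1/2$, the Lifshitz--Allen--Cahn law \cite{Bray} predicts that domains have size $\sqrt t$ at time $t$. We prove this over a stretched exponentially long range of times. Below, $B(z,s)$ is the closed Euclidean ball.

\begin{theorem}\label{thm:growth}
There are $c,C>0$ such that for all large even $L$, all $t\in[L^2,e^{L^c}]$ and all $\kappa\in[1,L^c]$,
\[
e^{-C\kappa^2}\le \PP_{1/2,L}\big(\sigma^t_x=+1\text{ for all }x\in B(0,\kappa\sqrt t)\big)\le e^{-\kappa^2/C}.
\]
\end{theorem}

Both theorems come from the following statement, which says that the clusters of the initial state evolve without interacting.

\begin{theorem}\label{thm:meet}
There is $c_1>0$ such that the following holds for all large even $L$, all $p\ge1/2$ and all $z\in\Z^2$. With $\PP_{p,L}$-probability at least $1-e^{-L^{c_1}}$, any two distinct minus clusters $\mathcal C,\mathcal C'\subset B(z,e^{L^{c_1}})$ satisfy
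\[
\dist\big(M_t(\mathcal C),M_t(\mathcal C')\big)\ge3\quad\text{for all }t\ge0 .
\]
\end{theorem}

Two clusters of diameter $e^{L^{c_1}}$ may start at distance about $L$ from each other, and they live for a very long time. The first step toward keeping them apart is an avoidance principle. It assumes no regularity of the sets and reaches beyond the diffusive time scale.

\begin{theorem}\label{thm:avoid}
There are $c,C>0$ such that the following holds for large $r$ and $n\ge1$. If $A,A'\subset[-n,n]^2$ are at distance at least $r$, then with probability at least $1-Cn^2e^{-cr^{0.002}}$ the sets $M_t(A)$ and $M_t(A')$ stay at distance at least $r/2$ for all $t\le r^{2.001}$.
\end{theorem}

\begin{remark}
We do not settle Question~\ref{q:main}. The proof needs $L$ large, and it does not give $p_c(L)=1/2$ exactly. With a probability that is stretched exponentially small in $L$, noise cuts a neck before it has widened, and we count every such accident against the $+1$ phase. This is the source of the error term in Theorem~\ref{thm:main}.
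\end{remark}

\subsection{Background}

Fontes, Schonmann and Sidoravicius \cite{FSS} proved fixation at $+1$ on $\Z^d$, $d\ge2$, for $p$ close to $1$. Morris \cite{Morris} showed that the critical density tends to $1/2$ as $d\to\infty$. Theorem~\ref{thm:main} is a counterpart of his result in which the dimension is two and the large parameter is the correlation length of the initial state. Damron, Petrov and Sivakoff \cite{DPS} obtained fixation from any $p>0$ when ties are broken with a strong bias. They also proved a version of the theorem of \cite{FSS} for initial states that are constant on blocks of side $L$. For fair ties it requires the density of minus blocks to be polynomially small in $L$, and we use it as our last step. Gheissari and Sly \cite{GS} recently extended \cite{FSS} to all subcritical temperatures in the plane, again for $p$ close to $1$. At $p=1/2$, no spin of $\Z^2$ fixates \cite{NNS}, and the cluster of the origin grows without bound \cite{CDN}.

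For a single droplet much more is known. Spohn \cite{Spohn} identified the law of motion of an interface. Lacoin, Simenhaus and Toninelli \cite{LST1,LST2} proved that a smooth droplet converges under diffusive scaling to an anisotropic curve-shortening flow. Distinct curves never touch under that flow, and this avoidance principle (see \cite{Ilm}) underlies the physical picture in which planar coarsening is governed by percolation \cite{ABCS,BKR}. The scaling limit, however, describes times of order $L^2$. Theorems~\ref{thm:main}--\ref{thm:meet} need control of the lattice dynamics up to times $e^{L^c}$, when the interfaces fluctuate by far more than their initial separation.

\subsection{Sketch of proof}

Under the limiting flow, a point of an interface is the starting point of a martingale that runs backward in time and stays on the interface. Its increments are $\tau\,dB$, where $\tau$ is the tangent vector normalized by $|\tau|_1=1$. Such representations of curvature flow are due to Soner and Touzi \cite{ST} and Kohn and Serfaty \cite{KS}. In Section~\ref{sec:step} we prove a one-step version for an arbitrary set of minus spins, with a polynomially small error. As in \cite{Spohn,LST1}, we compare with the symmetric exclusion process and, near the coordinate directions, with a zero-range process.

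In Section~\ref{sec:avoid} we run two such steps, one in each of two sets, with the same Gaussian variable. This gives Theorem~\ref{thm:avoid}, and it also shows that the gap between the sets is averaged along the martingale. The use of a gap that varies in space is in the spirit of Caffarelli \cite{Caf}. It matters that a \emph{positive} power of the gap is averaged, because then a few wide places can widen all the narrow ones. We achieve this with the square root of the $\ell^4$ norm.

In Section~\ref{sec:necks} we show that the martingale cannot always end in a narrow place. Narrow places between large clusters carry four arms, and the four-arm exponent exceeds one. Hence many straight segments avoid them, and these segments cut the plane into convex cells. Exceptional regions are treated by a renormalization of the type in \cite{BG}. Section~\ref{sec:meet} iterates over scales to prove Theorem~\ref{thm:meet}, and Section~\ref{sec:finish} deduces Theorems~\ref{thm:main} and~\ref{thm:growth}.

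Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, $|\cdot|$ is the Euclidean norm, and $Z$ is a standard Gaussian variable.

\section{A one-step estimate for interfaces}\label{sec:step}

\subsection{Basic facts}

We use the following standard properties.
\begin{enumerate}
\item[(F1)] The dynamics is monotone in the initial state and in boundary conditions.
\item[(F2)] $M_t(A)$ stays inside any axis-parallel rectangle that contains $A$.
\item[(F3)] As long as the sets $M_t(A_1),\dots,M_t(A_k)$ are at mutual distance at least $3$, their union is $M_t(\bigcup_iA_i)$. Indeed, a site and its neighbors then meet at most one of them.
\item[(F4)] If $A$ lies in a square of side $S$, then $\PP(M_{C_0S^2}(A)\ne\emptyset)\le e^{-cS}$, where $C_0$ is an absolute constant \cite[Theorem 1.3]{FSS}.
\item[(F5)] If $s\ge Ct$, the initial state and boundary conditions outside $B(x,s)$ affect the spin at $x$ before time $t$ with probability at most $Ce^{-cs}$.
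\end{enumerate}

Let $p_u$ be the law at time $u$ of the rate one simple random walk on $\Z$, and let $\partial$ be the forward difference. For $u\ge1$,
\begin{equation}\label{eq:rw}
\|p_u\|_\infty+\|\partial p_u\|_1\le Cu^{-1/2},\qquad \|\partial^2p_u\|_1\le Cu^{-1},
\end{equation}
and the Wasserstein-$1$ distance between $p_u$ and the law of $\sqrt u\,Z$ is at most $C$. The walk moves a distance $k$ by time $u$ with probability at most $2\exp(-c\min\{k^2/u,k\})$. We also use Bernstein's inequality \cite[Lemma 2.1]{vdG}: a martingale started at $0$, with jumps at most $2$ and predictable quadratic variation at most $V$, exceeds $a$ with probability at most $\exp(-ca^2/(V+a))$.

Suppose the minus set is the complement of a north-east quadrant together with a Young diagram at its corner. It keeps this form at all times. Its boundary is a dual path of downward and rightward steps, and adjacent steps are exchanged at rate $1/2$. If the steps are labeled, each one performs a rate one simple random walk. We encode the path by the $1$-Lipschitz function $b_t:\Z\to\Z$ such that $x$ is minus exactly when $x_1+x_2<b_t(x_1-x_2)$. This function jumps by $\pm2$, and its drift is $\frac12\Delta b_t$, where $\Delta$ is the discrete Laplacian.

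\begin{lemma}\label{lem:corners}
Let $Q$ be a lattice square of side $S$. Let $Q_1,\dots,Q_4$ be the quadrants that it spans at its four corners, with $Q_1$ at the south-west corner. Let $\lambda$ be a Young diagram at that corner, inside the corner square of side $S/3$. Put $A_1=Q_1^c\cup\lambda$ and $A_i=Q_i^c$ for $i>1$. Outside an event of probability
\begin{equation}\label{eq:tail}
C(1+t)\exp(-c\min\{S^2/t,S\}),
\end{equation}
the following hold for all $s\le t$. The diagram $M_s(A_i)\cap Q_i$ lies in the corner square of side $2S/5$ if $i=1$, and of side $S/15$ if $i>1$. Also $M_s(Q^c\cup\lambda)=\bigcup_iM_s(A_i)$.
\end{lemma}

\begin{proof}
Index the steps of the boundary of $A_1$ from the corner. Initially the steps before $-S/3$ point down and those after $S/3$ point right. The diagram leaves the square of side $2S/5$ only if a rightward step reaches $-2S/5$ or a downward step reaches $2S/5$. Summing the random walk bound over starting positions gives \eqref{eq:tail}. The other corners are treated in the same way.

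Sites outside $Q$ stay minus in both $M_s(Q^c\cup\lambda)$ and the union. Let $x$ lie in the quarter of $Q$ at corner $i$. While the diagrams are confined, the union agrees with $M_s(A_i)$ at $x$ and its neighbors, and $x\notin M_s(A_j)$ for $j\ne i$. So the union obeys the update rule.
\end{proof}

Taking $\lambda=\emptyset$ and $Q$ centered at $x$, we get
\begin{equation}\label{eq:move}
\PP\big(x\in M_s(A)\text{ for some }s\le t\big)\le C(1+t)e^{-c\min\{S^2/t,S\}}\quad\text{if }\dist(x,A)\ge S.
\end{equation}

\subsection{Comparison with the heat equation}

To a large scale $r$ we attach the parameters
\begin{equation}\label{eq:par}
h=r^{0.99},\qquad R=\lceil r^{0.991}\rceil,\qquad \eps=r^{-0.007},\qquad g=r^{0.977}.
\end{equation}
Here $h^2$ is a time step, $R$ a localization radius, $\eps$ a slope and $g$ an error. Writing $\ll$ for an inequality with a positive power of $r$ to spare, we have
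\begin{equation}\label{eq:ord}
h^{2/3}\ll\eps^2h\ll g\ll h^2/r\ll\eps h,\qquad R/r^{0.999}\ll\eps,\qquad R^3/r^{1.998}\ll g .
\end{equation}
An event is \emph{negligible} if its probability is at most $C\exp(-cr^{0.002})$. A union of polynomially many negligible events is negligible. Note that $R^2/h^2\ge r^{0.002}$.

\begin{proposition}\label{prop:step}
Let $x\in\Z^2$, let $\nu$ be a unit vector, and let $\tau\perp\nu$ with $|\tau|_1=1$. Let $\varphi:\R\to\R$ be $\eps$-Lipschitz with $\E\varphi(hZ)\le-g$. If
\[
A\cap B(x,100R)\subset\mathcal H:=\{x+s\tau+z\nu:\ z\le\varphi(s)\},
\]
then the event $\{x\in M_{h^2}(A)\}$ is negligible.
\end{proposition}

\begin{proof}
\textbf{Step 1. Coordinates.} By symmetry we may take $x=0$, $0\le\nu_1\le\nu_2$ and $\tau=(\nu_2,-\nu_1)/(\nu_1+\nu_2)$. Raising $\varphi$, we may assume $\E\varphi(hZ)=-g$. Then $|\varphi(s)|\le\eps(2h+|s|)$.

For $v=(1,1)$ or $v=(0,1)$, define $\beta_v(s)$ by $s\tau+\beta_v(s)v\in\partial\mathcal H$. Write $v=v'\tau+v''\nu$, so that $|v'|\le2$ and $2^{-1/2}\le v''\le2^{1/2}$. The defining equation is $v''\beta_v(s)=\varphi(s+v'\beta_v(s))$. Hence $\beta_v$ is $C\eps$-Lipschitz and $|v''\beta_v(s)-\varphi(s)|\le C\eps^2(h+|s|)$. By \eqref{eq:ord},
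\begin{equation}\label{eq:beta}
\E\beta_v(hZ)\le-g/2 .
\end{equation}
The curve $\partial\mathcal H$ is also the graph of a function $f$ of the first coordinate, and $|f(0)|\le C\eps h$.

\medskip
\noindent\textbf{Step 2. The case $\nu_1\ge2\eps$.} Now $-1.1\le f'\le-\eps/3$, so $-2R\le f(R)<0$. Let $Q$ be the square of side $10R$ with south-west corner $(-R,\lceil f(R)\rceil)$. The set $\lambda=\mathcal H\cap Q$ is a Young diagram as in Lemma~\ref{lem:corners}, and $A\subset Q^c\cup\lambda$. The origin lies in the south-west quarter of $Q$. By the lemma, it suffices to show that $b_{h^2}(0)<0$ outside a negligible event, where $b_t$ encodes $M_t(A_1)$.

With $v=(1,1)$, the point $a\tau+\beta_v(a)v$ has coordinate difference $a$. It lies in $Q$ if $|a|\le R/2$. For such $a$,
\[
b_0(a)\le a(\tau_1+\tau_2)+2\beta_v(a)+2 .
\]
Since $b_0$ is Lipschitz and $p_{h^2}$ is symmetric, \eqref{eq:beta} gives $\sum_ap_{h^2}(a)b_0(a)\le-g+C$. The process $\sum_ap_{h^2-s}(a)b_s(a)$ is a martingale. Its jumps are at most $2$, and its predictable quadratic variation is at most $C\int_0^{h^2}\|p_u\|_2^2\,du\le Ch$. Outside a negligible event it increases by at most $h^{2/3}$. Then $b_{h^2}(0)<0$.

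\medskip
\noindent\textbf{Step 3. The case $\nu_1<2\eps$: a dominating graph.} Now $|f'|\le5\eps$ and $1-\tau_1\le C\eps$. With $v=(0,1)$ we have $f(s\tau_1)=s\tau_2+\beta_v(s)$, so \eqref{eq:beta} gives
\begin{equation}\label{eq:fmean}
\E f(hZ)\le-g/3 .
\end{equation}
The square $[-15R,15R]\times[2R,32R]$ is initially plus. By Lemma~\ref{lem:corners}, the row $[-R,R]\times\{10R+1\}$ stays plus until time $h^2$ outside a negligible event.

We dominate the minus spins below this row by a set $\{(k,y):|k|\le R,\ y\le H_t(k)\}$, with fixed boundary heights $H_t(\pm(R+1))=10R$. Put $H_0(-R)=\lceil f(-R)+h^{2/3}\rceil$. For $-R\le k<R$, choose the increments $\partial H_0(k)$ independently, equal to $\sgn\partial f(k)$ with probability $|\partial f(k)|$ and to $0$ otherwise. By Hoeffding's inequality, outside a negligible event,
\begin{equation}\label{eq:H0}
f\le H_0\le f+3h^{2/3}\quad\text{on }[-R,R].
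\end{equation}
At each ring we apply the usual update, and then make minus every site that lies below a minus site of its column. By monotonicity, this set contains the true minus spins of $[-R,R]\times(-\infty,10R]$ as long as the row above is plus. The process $H$ has two kinds of moves.
\begin{enumerate}
\item[(a)] For each $|k|\le R$ and each neighbor $k'$ of $k$, at rate $1/2$, $H(k)$ moves one unit toward $H(k')$ if the two differ.
\item[(b)] For each $j$ with $2\le j\le\min\{H(k-1),H(k+1)\}-H(k)$, at rate $1/2$, $H(k)$ increases by $j$.
\end{enumerate}
In particular $|H|\le10R$ at all times. It remains to show that $H_{h^2}(0)<0$ outside a negligible event.

\medskip
\noindent\textbf{Step 4. Large increments are rare.} View $|\partial H(k)|$ as a number of particles on the edge $(k,k+1)$. A move (a) takes a particle from an edge, and either adds or removes one on the adjacent edge. A move (b) removes $2j$ particles. Let $\zeta$ be the zero-range process on these edges in which every occupied edge sends one particle to each adjacent edge at rate $1/2$. With the same clocks, the inequality $|\partial H|\le\zeta$ is preserved.

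The product measure with $\PP(\zeta(k)\ge j)=(5\eps)^j$ is stationary for $\zeta$. We may therefore take $\zeta$ to be a stationary process $\zeta^0$ together with at most $CR$ extra particles, started on the two end edges. An extra particle moves only from an edge with no $\zeta^0$-particle, and it follows a slowed-down reflected simple random walk. Outside a negligible event, none of them enters $[-R/2,R/2]$ by time $h^2$.

Partition $\Z$ into intervals of length $\ell=\lceil h^{1/2}\rceil$. Call a time $s$ \emph{regular} if each of these intervals $I$ that meets $[-R/3,R/3]$ satisfies
\[
\sum_{k\in I}(\zeta^0_s(k)-1)_+\le C\eps^2\ell .
\]
We have $\E\exp((\zeta^0_s(k)-1)_+)\le1+C\eps^2$. So, for a suitable constant in the definition, a fixed time is irregular with probability at most $Re^{-\eps^2\ell}$. By Fubini's theorem and Markov's inequality, outside a negligible event the time $h^2$ is regular and the irregular times in $[0,h^2]$ have total length at most $1/r$.

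\medskip
\noindent\textbf{Step 5. Completing the proof.} Let $\omega=\partial H-\sgn\partial H$, so that $|\omega|=(|\partial H|-1)_+$. The drift of $H(k)$ due to moves (a) is
\[
\tfrac12\Delta H(k)-\tfrac12\big(\omega(k)-\omega(k-1)\big).
\]
Put $q_s=p_{h^2+\ell^2-s}$ and $Y_s=\sum_{|k|\le R}q_s(k)H_s(k)$. The kernel $q_s$ has mass at most $Ce^{-cR^2/h^2}$ outside $[-R/3,R/3]$. That region, and the boundary terms from summation by parts, thus contribute $o(1)$ below. Apart from these, $Y_{h^2}-Y_0$ is the sum of three terms.

The first is the martingale of the moves (a). As in Step 2, it is at most $h^{2/3}$ outside a negligible event.

The second comes from the moves (b). The number of particles starts below $CR$ and never increases, so these moves have total size at most $CR$. They contribute at most $CR/\ell\le h^{2/3}$.

The third is $\frac12\int_0^{h^2}\sum_k\partial q_s(k)\,\omega_s(k)\,ds$. For $u\ge\ell^2$, \eqref{eq:rw} gives
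\[
\sum_I\max_I|\partial p_u|\le \ell^{-1}\|\partial p_u\|_1+\|\partial^2p_u\|_1\le C\ell^{-1}u^{-1/2}.
\]
So regular times contribute at most $C\eps^2\int_0^{2h^2}u^{-1/2}du\le C\eps^2h$. Irregular times contribute at most $CR/r$.

By \eqref{eq:fmean} and \eqref{eq:H0}, $Y_0\le-g/3+Ch^{2/3}$. Since time $h^2$ is regular, $|H_{h^2}(k)-H_{h^2}(0)|\le C(|k|+\ell)$ for $|k|\le R/3$, and so $H_{h^2}(0)\le Y_{h^2}+C\ell$. Altogether,
\[
H_{h^2}(0)\le-g/3+C\eps^2h+Ch^{2/3}<0 .\qedhere
\]
\end{proof}

We now restate the proposition as one step of the backward martingale.

\begin{corollary}\label{cor:step}
Let $A\subset[-n,n]^2$. Outside an event of probability $Cn^2e^{-cr^{0.002}}$, the following hold.
\begin{enumerate}
\item For $s\le h^2$, every site of $M_s(A)$ is within distance $R$ of $A$.
\item Let $x\in M_{h^2}(A)$, let $\nu$ be a unit vector, and let $\tau\perp\nu$ with $|\tau|_1=1$. There is a function $X=X(Z)$ with values in $A\cap B(x,100R)$ such that
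\begin{equation}\label{eq:X}
X=x+hZ\tau+\xi_1\tau+\xi_2\nu,\qquad \E\xi_2\ge\eps\,\E|\xi_1|-2g .
\end{equation}
The expectations are over $Z$ only.
\end{enumerate}
\end{corollary}

\begin{proof}
By (F2), only sites of $[-n,n]^2$ matter. Item 1 follows from \eqref{eq:move}. For item 2, write $y=x+s(y)\tau+z(y)\nu$ and put
\[
\varphi(s)=\max_{y\in A\cap B(x,100R)}\big(z(y)-\eps|s(y)-s|\big).
\]
This function is $\eps$-Lipschitz, and $A\cap B(x,100R)$ lies below its graph. Apply Proposition~\ref{prop:step} to all $x$ and to all $\nu$ in a net of mesh $r^{-2}$. Outside the stated event, $x\in M_{h^2}(A)$ implies $\E\varphi(hZ)>-g$ for $\nu$ in the net. The coordinates $s(y)$ and $z(y)$ are $CR$-Lipschitz in $\nu$, so $\E\varphi(hZ)\ge-2g$ for every $\nu$. Let $X$ attain the maximum in $\varphi(hZ)$.
\end{proof}

\section{The avoidance principle}\label{sec:avoid}

We measure the gap between two sets with the function
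\[
\Phi(z)=\|z\|_4^{1/2}=(z_1^4+z_2^4)^{1/8}.
\]
For a nonzero vector $a$, let $\tau(a)=(-a_2,a_1)/|a|_1$. The next lemma explains the choice of $\Phi$.

\begin{lemma}\label{lem:norm}
Let $z\ne0$, $a=\nabla\Phi(z)$ and $|a'-a|\le|a|/100$. Then $w=\tau(a)-\tau(a')$ satisfies $\nabla^2\Phi(z)[w,w]\le0$.
\end{lemma}

\begin{proof}
By symmetry and homogeneity, take $z=(\rho,1)$ with $0\le\rho\le1$. Direct computation shows that $\nabla^2\Phi(z)[w,w]$ is a positive multiple of
\begin{equation}\label{eq:hess}
6\rho^2(\rho w_2-w_1)^2-(\rho^3w_1+w_2)^2 .
\end{equation}
The vector $a$ is a positive multiple of $(\rho^3,1)$, and $a_2'>0$. If $a_1'\ge0$, then $\tau(a)$ and $\tau(a')$ lie on the same side of the $\ell^1$ unit sphere, and $w_1=w_2$. Since $6\rho^2(1-\rho)^2\le3/8$, the quantity \eqref{eq:hess} is nonpositive.

If $a_1'<0$, then $\rho^3\le\sqrt2/100$, so $\rho\le1/4$. In this case $\tau(a)=(\alpha-1,\alpha)$ and $\tau(a')=(\alpha'-1,-\alpha')$ with $\alpha,\alpha'\ge0$, so $|w_1|\le w_2$. It remains to note that $6\rho^2(1+\rho)^2\le(1-\rho^3)^2$ for $\rho\le1/4$.
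\end{proof}

Call a sequence of smooth functions $u_0,\dots,u_J:\R^2\to[0,\sqrt r]$ \emph{admissible} if their derivatives of order $k=1,2,3$ have norm at most $10^{-3}r^{1/2-k}$, and
\begin{equation}\label{eq:sub}
u_{j+1}(x)\le\E\,u_j(x+hZ\tau)\qquad\text{whenever }|\tau|_1=1 .
\end{equation}

\begin{proposition}\label{prop:avoid}
Let $r$ be large, let $J\le2r^{0.021}$, and let $u_0,\dots,u_J$ be admissible. Let $A,A'\subset[-n,n]^2$ and $m\in[r^{0.4995},r^{1/2}]$, and assume that
\[
\Phi(x-y)-u_0(x)\ge m\qquad\text{for all }x\in A,\ y\in A'.
\]
With probability at least $1-Cn^2e^{-cr^{0.002}}$, the sets $M_t(A)$ and $M_t(A')$ stay at distance at least $0.9m^2$ for all $t\le Jh^2$, and
\[
\Phi(x-y)\ge u_J(x)\qquad\text{for all }x\in M_{Jh^2}(A),\ y\in M_{Jh^2}(A').
\]
\end{proposition}

\begin{proof}
By the Markov property, we may assume that the conclusions of Corollary~\ref{cor:step} hold for both sets in each of the $J$ time steps. Put $\Theta_j(x,y)=\Phi(x-y)-u_j(x)$. We prove the following claim for $\mu\in[m/2,m]$:
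\begin{equation}\label{eq:claim}
\begin{gathered}
\text{if }\Theta_j\ge\mu\text{ on }M_{jh^2}(A)\times M_{jh^2}(A'),\\
\text{then }\Theta_{j+1}\ge\mu-Cr^{0.4775}\text{ on }M_{(j+1)h^2}(A)\times M_{(j+1)h^2}(A').
\end{gathered}
\end{equation}
The total loss in $J$ steps is then at most $Cr^{0.4985}=o(m)$. This gives the second assertion. It also gives the first, because $u_j\ge0$, $\|\cdot\|_4\le|\cdot|$, and neither set advances by more than $R=o(m^2)$ during a step.

\medskip
\noindent\textbf{Step 1. Coupling.} Let $(x,y)$ be a pair at time $(j+1)h^2$ with $\Theta_{j+1}(x,y)\le\mu$, and put $d=|x-y|$. Both points are within distance $R$ of the sets at time $jh^2$, and $\Phi(x-y)\le2\sqrt r$. Hence
\[
r^{0.999}/5\le d\le5r .
\]
For pairs of points within distance $100R$ of $x$ and $y$, the derivatives of $\Theta_j$ of order $k\in\{1,2,3\}$ are therefore at most $Cd^{1/2-k}$.

Let $a=\nabla\Phi(x-y)$ and $a'=a-\nabla u_j(x)$, so that $\nabla\Theta_j(x,y)=(a',-a)$. By Euler's identity, $|a|\ge\Phi(x-y)/(2d)\ge0.45\,d^{-1/2}$. In particular $|a'-a|\le|a|/100$. Apply Corollary~\ref{cor:step} at $x$ with $\nu=-a'/|a'|$ and $\tau=\tau(a')$, and at $y$ with $\nu'=a/|a|$ and $\tau'=\tau(a)$. We obtain points $X(Z)\in M_{jh^2}(A)$ and $Y(Z)\in M_{jh^2}(A')$, with errors $(\xi_1,\xi_2)$ and $(\xi_1',\xi_2')$ as in \eqref{eq:X}. They satisfy
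\[
\nabla\Theta_j(x,y)\cdot(X-x,Y-y)=-|a'|\xi_2-|a|\xi_2'.
\]
Also, \eqref{eq:sub} and Taylor's formula give
\begin{equation}\label{eq:time}
\Theta_j(x,y)\le\Theta_{j+1}(x,y)+\tfrac{h^2}{2}\nabla^2u_j(x)[\tau,\tau]+Ch^3d^{-5/2}.
\end{equation}

\medskip
\noindent\textbf{Step 2. The normal errors are small.} For an independent copy $Z'$ of $Z$, a first order expansion and \eqref{eq:time} give
\[
\mu\le\Theta_j\big(X(Z),Y(Z')\big)\le\mu-|a'|\xi_2(Z)-|a|\xi_2'(Z')+CR^2d^{-3/2}.
\]
Averaging over $Z'$ and using $\E\xi_2'\ge-2g$, we find $\xi_2\le C(R^2/d+g)$ pointwise. Since $\E\xi_2\ge-2g$, it follows that
\begin{equation}\label{eq:normal}
\E|\xi_2|\le C(R^2/d+g).
\end{equation}
The same bound holds for $\xi_2'$.

\medskip
\noindent\textbf{Step 3. Second order expansion.} Now use the same $Z$ in $X$ and $Y$. Write $(X-x,Y-y)=V+\xi$ with $V=hZ(\tau,\tau')$. Replacing $V+\xi$ by $V$ in the quadratic form $\nabla^2\Theta_j(x,y)$ costs at most $Cd^{-3/2}|\xi|(R+h|Z|)$. The event $h|Z|>R$ contributes less than any power of $r$ to the expectation of this cost. Therefore
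\begin{align*}
\mu\le\E\Theta_j(X,Y)\le{}&\Theta_j(x,y)-|a'|\,\E\xi_2-|a|\,\E\xi_2'\\
&+\tfrac{h^2}{2}\Big(\nabla^2\Phi(x-y)[\tau-\tau',\tau-\tau']-\nabla^2u_j(x)[\tau,\tau]\Big)\\
&+CRd^{-3/2}\,\E|\xi|+CR^3d^{-5/2}.
\end{align*}
The term with $\nabla^2\Phi$ is nonpositive by Lemma~\ref{lem:norm}. The term with $\nabla^2u_j$ cancels against \eqref{eq:time}. By \eqref{eq:X}, the linear terms are at most
\[
Cgd^{-1/2}-c\eps d^{-1/2}\big(\E|\xi_1|+\E|\xi_1'|\big).
\]
Since $R/d\ll\eps$, the negative part absorbs the contribution of $\xi_1$ and $\xi_1'$ to $CRd^{-3/2}\E|\xi|$. The contribution of $\xi_2$ and $\xi_2'$ is bounded by \eqref{eq:normal}. Using \eqref{eq:ord}, we conclude that
\[
\mu\le\Theta_{j+1}(x,y)+Cd^{-1/2}(g+R^3/d^2)\le\Theta_{j+1}(x,y)+Cr^{0.4775}.
\]
This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Apply Proposition~\ref{prop:avoid} with $u_j=0$, $J=\lceil r^{0.021}\rceil$ and $m^2=2^{-1/4}r$.
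\end{proof}

\section{Necks in percolation}\label{sec:necks}

For $b>a\ge2L$, let $\mathcal A(z;a,b)$ be the event that four paths of bricks, with alternating spins in cyclic order, cross the annulus $B(z,b)\setminus B(z,a)$ in the initial state. This event occurs if two distinct minus clusters cross the annulus. Uniformly in $p\ge1/2$,
\begin{equation}\label{eq:arms}
\PP_{p,L}\big(\mathcal A(z;a,b)\big)\le C(a/b)^{6/5}.
\end{equation}
At $p=1/2$ this follows from the four-arm exponent $5/4$ of Smirnov and Werner \cite{SW}. Below the correlation length, arm probabilities at $p$ and at $1/2$ are comparable by Kesten's theorem \cite{Kes}. Above it, minus crossings are exponentially unlikely. See \cite[Sections 4--7]{Nolin} for these facts.

Let $r\ge L/4$, and let $K$ be a large constant chosen below. The set of \emph{necks} at scale $r$ is
\[
\mathcal N_r=\{z\in\R^2:\ \mathcal A(z;10r,Kr)\text{ occurs}\}.
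\]
With $h$ as in \eqref{eq:par}, define
\begin{equation}\label{eq:game}
U_0(z)=\min\{1,\dist(z,\mathcal N_r)/r\},\qquad U_{j+1}(z)=\min_{|\tau|_1=1}\E\,U_j(z+hZ\tau).
\end{equation}
These are Lipschitz functions with values in $[0,1]$, determined by the initial state. One may think of a player who chooses the direction of each step and tries to finish in a neck. Fix $\eta=10^{-4}$.

\begin{lemma}\label{lem:game}
There are constants $K$ and $c>0$ with the following property. For large $L$ and every $r\ge L/4$ there is a deterministic $J$ with $Jh^2\le r^{2+\eta}$ such that, for all $p\ge1/2$ and $z\in\R^2$,
\[
\PP_{p,L}\big(U_J\ge r^{-\eta/4}\text{ on }B(z,r)\big)\ge1-e^{-r^c}.
\]
\end{lemma}

\begin{proof}
We measure lengths in units of $r$. The step size becomes $\bar h=h/r\le1$, and the bricks have side at most $4$.

\medskip
\noindent\textbf{Step 1. The optimal martingale.} Fix the initial state, a point $z$, and $j\le k$. Choosing minimizers in \eqref{eq:game} measurably, we obtain a martingale $X_0=z,X_1,\dots,X_j$ with increments $\bar hZ_i\tau_i$, where $|\tau_i|_1=1$, such that
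\[
U_k(z)=\E\,U_{k-j}(X_j).
\]
Put $T=j\bar h^2$. The increments are conditionally Gaussian, so
\begin{equation}\label{eq:gauss}
\PP(|X_j-z|\ge a)\le4e^{-a^2/(4T)}.
\end{equation}
For any $z'$, the second moment of $|X_j-z'|$ is at least $|z-z'|^2+T/2$. Its fourth moment is at most $C$ times the square of this quantity. By the Paley--Zygmund inequality there is an absolute $\beta>0$ such that
\begin{equation}\label{eq:PZ}
\PP\big(|X_j-z'|\ge\sqrt T/2\big)\ge\beta .
\end{equation}

\medskip
\noindent\textbf{Step 2. Segments that avoid the necks.} Put $D=K^{1.1}$, and tile the plane by $D\times2D$ and $2D\times D$ rectangles in the herringbone pattern. The boundaries of the tiles form maximal straight segments of length $3D$. Every endpoint of a segment lies in the interior of a perpendicular segment, and no two endpoints coincide. Translate each segment perpendicularly to itself by at most $D/4$, and let its endpoints follow the segments on which they lie. The result is again a tiling by rectangles, with sides between $D/2$ and $5D/2$.

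For a given segment, consider its perpendicular translates by multiples of $3K$ in $[-D/4,D/4]$, each prolonged by $D$ at both ends. There are at least $K^{0.1}/10$ of them. Call a translate \emph{free} if it is at distance at least $2$ from $\mathcal N_r$. If it is not free, then $\mathcal A(z;13,K-3)$ occurs for one of $5D+2$ fixed points $z$ on it. By \eqref{eq:arms}, this has probability at most $CDK^{-6/5}\le1/2$ for large $K$. Different translates depend on disjoint sets of bricks. Call the segment \emph{blocked} if none of its translates is free. Then
\begin{equation}\label{eq:block}
\PP_{p,L}(\text{a given segment is blocked})\le e^{-cK^{0.1}}.
\end{equation}
Move every unblocked segment to a free position, and leave the others in place. Note that $U_0=1$ within distance $1$ of every unblocked segment.

\medskip
\noindent\textbf{Step 3. A subsolution.} Consider a tile of the new tiling, with center $o$ and half-sides $\ell_1,\ell_2$. On this tile put
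\[
\psi(x)=8\sum_{i=1,2}\big(|x_i-o_i|-\ell_i+1\big)_+^3+\frac{|x-o|^2}{4D^2}-1 .
\]
Then $\psi\ge-1$, $|\nabla\psi|\le C$, and $\nabla^2\psi[\tau,\tau]\ge1/(4D^2)$ when $|\tau|_1=1$. Moreover, $\psi\le0$ at distance at least $1$ from the boundary of the tile, and $\psi\ge1$ at distance at most $1/4$ from it.

Fix a smooth nondecreasing function $\chi$ that vanishes on $(-\infty,0]$, equals $1$ on $[1,\infty)$, is convex on $(-\infty,1/2]$, and has $\chi(1/2)>0$. Define, tile by tile,
\[
w(x,t)=e^{-\mu t}\chi\big(\psi(x)+t/(8D^2)\big).
\]
This is a $C^2$ function on $\R^2\times[0,\infty)$. For $|\tau|_1=1$,
\[
\partial_tw-\tfrac12\nabla^2w[\tau,\tau]\le e^{-\mu t}\big(-\mu\chi-\tfrac12\chi''\,(\nabla\psi\cdot\tau)^2\big)\le0,
\]
provided that $\mu$ is a large absolute constant. Here we used that $\chi\ge\chi(1/2)$ wherever $\chi''<0$. By It\^o's formula, $w(X_i,(j-i)\bar h^2)$ is a submartingale in $i$.

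Choose $j_0$ so that $T_0=j_0\bar h^2\in[16D^2,17D^2]$. Then $w(\cdot,T_0)=e^{-\mu T_0}$. Let $a_0=C_1D^2$, and suppose that no segment within distance $a_0$ of $z$ is blocked. Then $w(\cdot,0)\le U_0$ on $B(z,a_0/2)$. By \eqref{eq:gauss}, for a large absolute constant $C_1$,
\begin{equation}\label{eq:base}
U_{j_0}(z)\ge e^{-\mu T_0}-4e^{-a_0^2/(16T_0)}\ge\alpha:=\tfrac12e^{-17\mu D^2}.
\end{equation}

\medskip
\noindent\textbf{Step 4. Renormalization.} Choose an absolute integer $\Lambda\ge10$ with $4e^{-\Lambda^2/(16\cdot402)}\le\beta/2$. Put $s_i=10a_0\Lambda^i$, and let the \emph{$i$-boxes} be the squares of a grid of mesh $s_i$. A $0$-box is \emph{bad} if some segment within distance $a_0$ of it is blocked. An $(i+1)$-box is \emph{bad} if, within distance $s_{i+1}/2$ of it, there are two bad $i$-boxes at distance at least $3s_i$ from each other.

Whether an $i$-box is bad depends only on bricks lying within distance $s_i$ of it. If $\pi_i$ is the supremum over $i$-boxes of the probability of being bad, then $\pi_{i+1}\le(3\Lambda)^4\pi_i^2$. By \eqref{eq:block}, $\pi_0\le CD^2e^{-cK^{0.1}}$. We now fix $K$ so large that $(3\Lambda)^4\pi_0\le e^{-1}$. This gives
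\[
\pi_i\le e^{-2^i}.
\]

Choose $j_{i+1}$ so that $(j_{i+1}-j_i)\bar h^2\in[401s_i^2,402s_i^2]$. We claim that $U_{j_i}\ge\alpha(\beta/2)^i$ on every good $i$-box. For $i=0$ this is \eqref{eq:base}. Let $z$ lie in a good $(i+1)$-box. The bad $i$-boxes that meet $B(z,s_{i+1}/2)$ all lie in one ball $B(z',10s_i)$. Run the optimal martingale from $z$ for $j_{i+1}-j_i$ steps. By \eqref{eq:gauss} and \eqref{eq:PZ}, it ends in $B(z,s_{i+1}/2)\setminus B(z',10s_i)$ with probability at least $\beta/2$. There it lies in a good $i$-box, and the claim follows by induction.

Finally, take $i=\lfloor\gamma\log r\rfloor$ with $\gamma>0$ small, and $J=j_i$. For large $r$ we have $J\bar h^2\le Cs_i^2\le r^\eta$ and $\alpha(\beta/2)^i\ge r^{-\eta/4}$. A unit ball meets at most four $i$-boxes, and $4\pi_i\le e^{-r^c}$.
\end{proof}

\section{Clusters do not meet}\label{sec:meet}

\begin{proof}[Proof of Theorem~\ref{thm:meet}]
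We take $z=0$, since none of the estimates depends on the center. Let $n=\lceil e^{L^{c_1}}\rceil$, with $c_1$ to be chosen, and define
\[
r_0=L/4,\qquad r_{k+1}=r_k^{1+\eta}.
\]
Let $h_k$ and $J_k$ be the values of $h$ and $J$ at scale $r_k$ in Lemma~\ref{lem:game}. Put $t_0=0$ and $t_{k+1}=t_k+J_kh_k^2$. For large $L$ we have $t_k\le2r_{k-1}^{2+\eta}$ when $k\ge1$. Assume that, for every $k$, the function $U_{J_k}$ at scale $r_k$ is at least $r_k^{-\eta/4}$ within distance $r_k$ of $[-n,n]^2$. By Lemma~\ref{lem:game}, this fails with probability at most $Cn^2\sum_ke^{-r_k^c}$.

Condition on such an initial state, and fix distinct minus clusters $\mathcal C,\mathcal C'\subset[-n,n]^2$. Write $M_t=M_t(\mathcal C)$ and $M_t'=M_t(\mathcal C')$. Let $k^*$ be the first $k$ for which one of the two clusters has diameter less than $4Kr_k$. We show by induction on $k\le k^*$ that, outside exceptional events, the two sets stay at distance at least $3$ until time $t_k$, and
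\begin{equation}\label{eq:ind}
\|x-y\|_4\ge r_k^{0.999}\qquad\text{for all }x\in M_{t_k},\ y\in M'_{t_k}.
\end{equation}
For $k=0$ this holds because nonadjacent bricks are at distance at least $L/2$.

Suppose that it holds for some $k<k^*$, and write $r=r_k$. By \eqref{eq:move}, we may assume that $M_{t_k}$ and $M'_{t_k}$ lie within distance $r$ of $\mathcal C$ and $\mathcal C'$, respectively. Fix a smooth probability density $\theta$ supported in the unit ball, and let $\theta_r=r^{-2}\theta(\cdot/r)$. Put
\[
u_j=\delta\sqrt r\,(U_j*\theta_r),\qquad 0\le j\le J_k .
\]
The inequality \eqref{eq:sub} is linear, so it passes from $U_j$ to $u_j$. (This use of mollification follows Krylov \cite{Kry}.) For a small absolute constant $\delta$, the sequence $(u_j)$ is admissible.

We check the hypothesis of Proposition~\ref{prop:avoid} at time $t_k$, with $m=r^{0.4995}$. Let $x\in M_{t_k}$ and $y\in M'_{t_k}$. If $u_0(x)=0$, the hypothesis is \eqref{eq:ind}. If $u_0(x)>0$, there is a point $z'\in B(x,r)$ outside $\mathcal N_r$. We must then have $|x-y|>8r$. Otherwise both clusters would meet $B(z',10r)$, and since both have diameter at least $4Kr$, the point $z'$ would be a neck. Thus $\Phi(x-y)-u_0(x)\ge2\sqrt r-\sqrt r\ge m$.

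By the proposition, the sets stay at distance at least $3$ until time $t_{k+1}$. At that time $\Phi(x-y)\ge\delta r^{1/2-\eta/4}$ for all pairs, and so
\[
\|x-y\|_4\ge\delta^2r^{1-\eta/2}\ge r^{1-\eta}\ge r_{k+1}^{0.999}.
\]
This completes the induction.

At $k=k^*$, apply Proposition~\ref{prop:avoid} once more, with $u_j=0$. The sets stay at distance at least $3$ for a further time $r_{k^*}^{2.001}$. By (F4), the smaller cluster has vanished by time $CK^2r_{k^*}^2<r_{k^*}^{2.001}$, except with probability $e^{-cr_{k^*}}$.

The exceptional events at stage $k$ have probability at most $Cn^2\exp(-cr_k^{\eta/2})$. There are at most $Cn^4$ pairs of clusters. The total probability of failure is therefore at most $Cn^6\exp(-L^{c_2})$ for some absolute $c_2\in(0,0.002)$. Any $c_1<c_2$ proves the theorem.
\end{proof}

\section{Fixation and the growth law}\label{sec:finish}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:growth} with the exponent $c_3=c_1/3$.

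\subsection{Fixation}

We use the following form of the block argument of \cite{FSS}. It is \cite[Theorem 4.1(2)]{DPS} with $d=2$, $q=1/2$, $\alpha=2$ and $\delta=1$. The erosion assumption of that theorem is (F4).

\begin{theorem}[Damron--Petrov--Sivakoff]\label{thm:DPS}
There are $\eps_*,K_*>0$ with the following property. Suppose that the squares of a grid of mesh $L_0$ are independently filled with $-1$ with probability $\eps_0$, and with $+1$ otherwise. If $0<\eps_0<\eps_*$ and $L_0\le K_*\eps_0^{-2}$, then there is $C_2>0$ such that
\[
\PP(\sigma_0^s=-1\text{ for some }s\ge t)\le\exp\big(-C_2\sqrt t/\log^5t\big)\quad\text{for all large }t.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By monotonicity, it suffices to take $p=1/2+\varrho$ with $\varrho=e^{-L^{c_3}}$. The correlation length of triangular site percolation at this density is at most $C\varrho^{-2}$ \cite{Kes,SW}. Hence the minus cluster of a given site has diameter at least $kL$ with probability at most $C\exp(-ck\varrho^2)$; see \cite[Section 7]{Nolin}. Put
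\[
S=\lceil\varrho^{-4}\rceil,\qquad t_*=C_0S^2,\qquad L_0=S^3.
\]

Given $x\in\Z^2$, take the grid of mesh $L_0$ based at $x$. For a square $Q$ of this grid, let $Q'$ be the concentric square of side $3L_0$. Run the dynamics in $Q'$ from $\sigma^0$, with minus spins frozen outside $Q'$. Call $Q$ \emph{good} if this process is plus on $Q$ at time $t_*$. By (F1), the true process is then plus on $Q$ as well.

Let $A$ be the union of the minus clusters that meet $Q'$. Except with probability $CL_0^2e^{-c/\varrho}$, each of them lies in a square of side $S$. They are then within distance $e^{L^{c_1}}$ of the center of $Q$. Theorem~\ref{thm:meet}, (F3) and (F4) show that $M_{t_*}(A)=\emptyset$, except with probability $e^{-L^{c_1}}+CL_0^2e^{-cS}$. Since $L_0$ is much larger than $t_*$, (F5) now gives
\[
\PP_{p,L}(Q\text{ is not good})\le2e^{-L^{c_1}}.
\]

The good squares form a finitely dependent field, whose range is an absolute constant. By \cite[Theorem 1.3]{LSS}, this field dominates a product field in which squares fail to be good with probability $\eps_0=\exp(-cL^{c_1})$. We have $L_0\le\exp(13L^{c_3})\le K_*\eps_0^{-2}$ for large $L$. Thus $\sigma^{t_*}$ dominates an initial state covered by Theorem~\ref{thm:DPS}, with $x$ in place of the origin. The tail bound follows from the Markov property and (F1), and it implies almost sure fixation at every site.
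\end{proof}

\subsection{The growth law}

We first record that a plus disc of radius $5S$ keeps its center for time $S^2$.

\begin{lemma}\label{lem:disc}
For large $S$, if $A\cap B(z,5S)=\emptyset$, then $M_{S^2}(A)\cap B(z,S)=\emptyset$ with probability at least $1-Ce^{-cS^{0.002}}$.
\end{lemma}

\begin{proof}
Use the parameters \eqref{eq:par} with $r=S$. Suppose that at some time there are no minus spins in $B(z,\rho)$, where $2S\le\rho\le5S$. We claim that, outside a negligible event, there are none in $B(z,\rho-2h^2/S)$ a time $h^2$ later.

Let $x$ be a site of the smaller ball. If $|x-z|\le\rho-R$, use \eqref{eq:move}. Otherwise take $\nu=(z-x)/|z-x|$. Every minus site $x+s\tau+\zeta\nu$ of $B(x,100R)$ satisfies $\zeta\le\varphi(s)$, where
\[
\varphi(s)=-\frac{2h^2}{S}+\frac{\min\{s^2,(200R)^2\}}{2S}.
\]
By \eqref{eq:ord}, $\varphi$ is $\eps$-Lipschitz and $\E\varphi(hZ)\le-g$. Proposition~\ref{prop:step} proves the claim.

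After $\lfloor S^2/h^2\rfloor$ steps the radius is still at least $3S$. The remaining time is covered by \eqref{eq:move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put $S=\sqrt t\ge L$, and fix an absolute $\delta\in(0,1/2)$ with $4C_0\delta^2\le1$. For $z\in S\Z^2$, let $E^+(z)$ be the event that no minus path of diameter at least $\delta S$ meets $B(z,5S)$ in the initial state. This event is increasing and depends only on bricks within distance $9S$ of $z$. By the Russo--Seymour--Welsh and Harris inequalities (see \cite{Nolin}), its probability is at least an absolute constant $c_4>0$. Define $E^-(z)$ by exchanging the spins.

We claim that outside an event of probability $\exp(-cL^{c_1})$, for all $z\in S\Z^2\cap B(0,(\kappa+1)S)$,
\begin{equation}\label{eq:imply}
E^\pm(z)\quad\text{implies}\quad\sigma^t=\pm1\text{ on }B(z,S).
\end{equation}
By symmetry it suffices to treat $E^+$. Let $A$ be the union of the minus clusters that meet $B(0,t^2)$. By (F5), we may replace the initial minus set by $A$. At criticality, a minus path crosses an annulus of radii $a<b$ with probability at most $C(a/b)^c$. We may therefore assume that $A\subset B(0,e^{L^{c_1}})$. By Theorem~\ref{thm:meet} and (F3), $M_t(A)$ is then the union of the separately evolved clusters.

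On $E^+(z)$, the clusters that meet $B(z,5S)$ lie in squares of side $2\delta S$, and they have vanished by time $t$ by (F4). The other clusters start outside $B(z,5S)$, and they avoid $B(z,S)$ at time $t$ by (F1) and Lemma~\ref{lem:disc}. The number of clusters and of points $z$ is polynomial in $t$, so a union bound proves the claim.

The balls $B(z,S)$ in \eqref{eq:imply} cover $B(0,\kappa S)$, and there are at most $C\kappa^2$ of them. By Harris' inequality, all the events $E^+(z)$ occur with probability at least $c_4^{C\kappa^2}$.

In the other direction, the events $E^-(z)$ for $z\in20S\Z^2\cap B(0,\kappa S)$ are independent, and there are at least $\max\{1,c\kappa^2\}$ of them. If one of them occurs, then $B(0,\kappa S)$ contains a minus spin at time $t$. None occurs with probability at most $(1-c_4)^{\max\{1,c\kappa^2\}}$.

Since $\kappa^2\le L^{2c_1/3}$, the error $\exp(-cL^{c_1})$ can be absorbed in both bounds by changing the constants.
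\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} G. Amir, R. Baldasso and N. Beilin, Majority dynamics and the median process: connections, convergence and some new conjectures, arXiv:1911.08613.

\bibitem{ABCS} J. J. Arenzon, A. J. Bray, L. F. Cugliandolo and A. Sicilia, Exact results for curvature-driven coarsening in two dimensions, \emph{Phys. Rev. Lett.} 98 (2007), 145701.

\bibitem{BKR} K. Barros, P. L. Krapivsky and S. Redner, Freezing into stripe states in two-dimensional ferromagnets and crossing probabilities in critical percolation, \emph{Phys. Rev. E} 80 (2009), 040101.

\bibitem{BG} M. Bramson and L. Gray, A useful renormalization argument, in \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}, Birkh\"auser, 1991, 113--152.

\bibitem{Bray} A. J. Bray, Theory of phase-ordering kinetics, \emph{Adv. Phys.} 43 (1994), 357--459.

\bibitem{Caf} L. A. Caffarelli, A Harnack inequality approach to the regularity of free boundaries. Part I, \emph{Rev. Mat. Iberoamericana} 3 (1987), 139--162.

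\bibitem{CDN} F. Camia, E. De Santis and C. M. Newman, Clusters and recurrence in the two-dimensional zero-temperature stochastic Ising model, \emph{Ann. Appl. Probab.} 12 (2002), 565--580.

\bibitem{DPS} M. Damron, L. Petrov and D. Sivakoff, Coarsening model on $\Z^d$ with biased zero-energy flips and an exponential large deviation bound for ASEP, \emph{Comm. Math. Phys.} 362 (2018), 185--217.

\bibitem{FSS} L. R. Fontes, R. H. Schonmann and V. Sidoravicius, Stretched exponential fixation in stochastic Ising models at zero temperature, \emph{Comm. Math. Phys.} 228 (2002), 495--518.

\bibitem{GS} R. Gheissari and A. Sly, Rapid phase ordering of Ising dynamics on $\Z^2$, arXiv:2605.08052.

\bibitem{Ilm} T. Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, \emph{Mem. Amer. Math. Soc.} 108 (1994), no. 520.

\bibitem{Kes} H. Kesten, Scaling relations for 2D-percolation, \emph{Comm. Math. Phys.} 109 (1987), 109--156.

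\bibitem{KS} R. V. Kohn and S. Serfaty, A deterministic-control-based approach to motion by curvature, \emph{Comm. Pure Appl. Math.} 59 (2006), 344--407.

\bibitem{Kry} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, \emph{Probab. Theory Related Fields} 117 (2000), 1--16.

\bibitem{LST1} H. Lacoin, F. Simenhaus and F. L. Toninelli, Zero-temperature 2D stochastic Ising model and anisotropic curve-shortening flow, \emph{J. Eur. Math. Soc.} 16 (2014), 2557--2615.

\bibitem{LST2} H. Lacoin, F. Simenhaus and F. L. Toninelli, The heat equation shrinks Ising droplets to points, \emph{Comm. Pure Appl. Math.} 68 (2015), 1640--1681.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures, \emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{Morris} R. Morris, Zero-temperature Glauber dynamics on $\Z^d$, \emph{Probab. Theory Related Fields} 149 (2011), 417--434.

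\bibitem{NNS} S. Nanda, C. M. Newman and D. L. Stein, Dynamics of Ising spin systems at zero temperature, in \emph{On Dobrushin's Way}, Amer. Math. Soc., 2000, 183--194.

\bibitem{Nolin} P. Nolin, Near-critical percolation in two dimensions, \emph{Electron. J. Probab.} 13 (2008), 1562--1623.

\bibitem{SW} S. Smirnov and W. Werner, Critical exponents for two-dimensional percolation, \emph{Math. Res. Lett.} 8 (2001), 729--744.

\bibitem{ST} H. M. Soner and N. Touzi, A stochastic representation for the level set equations, \emph{Comm. Partial Differential Equations} 27 (2002), 2031--2053.

\bibitem{Spohn} H. Spohn, Interface motion in models with stochastic dynamics, \emph{J. Stat. Phys.} 71 (1993), 1081--1132.

\bibitem{vdG} S. van de Geer, Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes, \emph{Ann. Statist.} 23 (1995), 1779--1801.

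\end{thebibliography}

\end{document}
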